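\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\sgn}{sgn}

\title[An elementary derivation of the run-and-tumble model]{Fast adaptation limit for run-and-tumble bacteria:\\ an elementary proof of strong convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bacteria detect chemical gradients by comparing the current signal with an internal record of its recent values. When this record is updated on a short time scale $\eps$, the population obeys a kinetic equation whose tumbling rate depends on the derivative of the signal along trajectories. A.~Blaustein quantified this limit in $L^1$ by a relative entropy method. We give a short proof of his theorem, based on Duhamel's formula and on the $L^1$ distance between two translates of a Gaussian. The point is that, within a time $2\eps|\log\eps|$, the internal variable forgets its past while very few cells tumble. The argument needs neither an entropy bound nor well-prepared data. After an initial layer, it improves the rate $\sqrt{\eps|\log\eps|}$ to $\eps|\log\eps|$.
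\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A swimming \textit{E.~coli} alternates straight runs with sudden reorientations, called tumbles, and it tumbles less often when its environment improves \cite{BB72,MK72}. The kinetic description of this motion goes back to W.~Alt \cite{Alt80} and H.~Othmer \textit{et al.} \cite{ODA88}. Let $M(t,x)$ be a given signal, let $V\subset\R^d$ be the open set of velocities, possibly unbounded, and write $D_t=\partial_t+v\cdot\nabla_x$. The density $\bar p(t,x,v)$ of cells solves
\begin{equation}\label{eq:lim}
D_t\bar p=Q[\bar p],
\end{equation}
where, leaving $(t,x)$ implicit,
\[
Q[f](v)=\int_V\Big(\bar\Lambda\big(D_tM(v'),v,v'\big)f(v')-\bar\Lambda\big(D_tM(v),v',v\big)f(v)\Big)\dd v'.
\]

This model takes for granted that a cell knows $D_tM$. What a cell actually carries is a methylation level $m\in\R$, which follows $M$ with a delay $\eps$ and is subject to noise; see \cite{BSB83} for the adaptation mechanism. The density $p^\eps(t,x,v,m)$ then solves
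\begin{equation}\label{eq:p}
D_tp^\eps-\frac1\eps\,\partial_m\big[(m-M)p^\eps\big]-\eps\,\partial_m^2p^\eps=Q^\eps[p^\eps],
\end{equation}
with
\[
Q^\eps[f](v,m)=\int_V\Big(\Lambda\Big(\frac{m-M}{\eps},v,v'\Big)f(v',m)-\Lambda\Big(\frac{m-M}{\eps},v',v\Big)f(v,m)\Big)\dd v'.
\]
The problem is to recover \eqref{eq:lim} from \eqref{eq:p} as $\eps\to0$. Denoting by $G_\sigma(m)=(2\pi\sigma^2)^{-1/2}e^{-m^2/(2\sigma^2)}$ the centered Gaussian of variance $\sigma^2$, the two kernels are related by
\begin{equation}\label{def:Lbar}
\bar\Lambda(a,v,v')=\int_\R\Lambda(y-a,v,v')\,G_1(y)\dd y.
\end{equation}

Let us recall what is known. Kinetic models with internal variables and their macroscopic limits were studied by R.~Erban and H.~Othmer \cite{EO04} and by Y.~Dolak and C.~Schmeiser \cite{DS05}. B.~Perthame, M.~Tang and N.~Vauchelet \cite{PTV16} identified the kernel \eqref{def:Lbar} and proved weak convergence by compactness. Strong convergence with rates is due to A.~Blaustein \cite{Bl23}, whose work is the closest to ours. He introduced the delayed signal $N(t,x,v)$ and the profile $\cM_{\eps,N}$, defined by
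\begin{equation}\label{eq:N}
\eps\,D_tN=M-N,\qquad N(0,x,v)=M(0,x),\qquad \cM_{\eps,N}=G_\eps(m-N).
\end{equation}
He showed that $p^\eps$ is close to $\bar p^\eps\cM_{\eps,N}$, where $\bar p^\eps=\int_\R p^\eps\dd m$, and deduced that $\bar p^\eps$ is close to $\bar p$. His proof rewrites \eqref{eq:p} in the variable $(m-N)/\eps$, which jumps at each tumble. It propagates several moments of the rescaled solution and estimates the entropy produced by tumbling. It then uses the logarithmic Sobolev and Csisz\'ar--Kullback inequalities. On the probabilistic side, V.~Kagan \textit{et al.} \cite{KSV25} prove a qualitative averaging principle for general jump processes driven by fast ergodic dynamics.

We keep from \cite{Bl23} the function $N$, the division into two steps, and the use of $L^1$ contraction in the second step. The entropy analysis is replaced by the following observation. To describe $p^\eps(t)$, restart the equation at time $t-h$. Since tumbling rates are bounded, ignoring all tumbles between $t-h$ and $t$ costs $O(h)$ in $L^1$. Without tumbles, $m-N$ is an Ornstein--Uhlenbeck process, and a difference of order one in its starting point shrinks to $O(e^{-h/\eps})$. This must be compared with the width $\eps$ of the Gaussian profile. Therefore
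\[
\big\|p^\eps(t)-\bar p^\eps\cM_{\eps,N}(t)\big\|_{L^1}\lesssim h+\eps^{-1}e^{-h/\eps},
\]
and we choose $h=2\eps|\log\eps|$. Freezing a slow variable during an intermediate time is a classical device of averaging theory, due to R.~Khasminskii \cite{Kh68}. Here a single time interval suffices.

\section{Assumptions and main result}

Throughout, $\|\cdot\|$ is the $L^1$ norm in all variables except time. An integral with no indicated domain is taken over the same variables.

The signal belongs to $W^{2,\infty}(\R^+\times\R^d)$. We work with its $C^{1,1}$ representative and fix $A$ such that
\begin{equation}\label{hyp:M}
|M|\le A,\qquad|\nabla_{t,x}M|\le A,\qquad\operatorname{Lip}(\nabla_{t,x}M)\le A.
\end{equation}
The kernel $\Lambda$ is measurable, nonnegative, and satisfies
\begin{equation}\label{hyp:L}
\lambda:=\sup_{y\in\R,\ v\in V}\int_V(1+|v'|^2)\,\Lambda(y,v',v)\dd v'<\infty.
\end{equation}
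The initial data $p_0^\eps$ are probability densities with
\begin{equation}\label{hyp:mom}
B:=\sup_{\eps>0}\int(|v|^2+m^2)\,p_0^\eps<\infty.
\end{equation}
Finally, for some constant $\kappa$, their marginals satisfy
\begin{equation}\label{hyp:init}
\|\bar p_0^\eps-\bar p_0\|\le\kappa\,\eps^2,
\end{equation}
so that $\bar p_0$ is a probability density as well. By a solution we mean a function that is continuous in time with values in $L^1$ and satisfies its equation in Duhamel form, see \eqref{eq:duhamel}. This includes the strong solutions considered in \cite{Bl23}.

\begin{theorem}\label{th:main}
Assume \eqref{hyp:M}--\eqref{hyp:init}. Let $p^\eps$ solve \eqref{eq:p} with initial datum $p_0^\eps$, and let $\bar p$ solve \eqref{eq:lim}, with kernel \eqref{def:Lbar} and initial datum $\bar p_0$. There is an explicit constant $C$, depending only on $A,\lambda,B,\kappa$, such that for all $0<\eps\le1/2$ and all $t\ge0$,
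\begin{align}
\big\|p^\eps-\bar p^\eps\cM_{\eps,N}\big\|_{L^2([0,t],\,L^1(\R^d\times V\times\R))}
&\le C\sqrt\eps\,\big(t+1+|\log\eps|^{1/2}\big),\label{main:1}\\
\big\|\bar p^\eps(t)-\bar p(t)\big\|_{L^1(\R^d\times V)}
&\le C\Big(\sqrt{\eps t}\,\big(t+1+|\log\eps|^{1/2}\big)+\eps^2\Big),\label{main:2}
\end{align}
and, for all $(x,v)\in\R^d\times V$,
\begin{equation}\label{main:3}
|D_tM-D_tN|(t,x,v)\le C\big(\eps+e^{-t/\eps}\big)\big(1+|v|^2\big).
\end{equation}
\end{theorem}

These are the three conclusions of \cite[Theorem 2.1]{Bl23}, and our assumptions are a subset of the ones made there. We do not need the bound on $\int_V\Lambda(y,v,v')\dd v'$, the velocity moment of $\bar p_0$, or the conditions
\begin{equation}\label{hyp:old}
\sup_{\eps>0}\int\big(|\log p_0^\eps|+|x|\big)\,p_0^\eps<\infty,
\qquad
\sup_{\eps>0}\ \eps^{-2}\int|m-M(0,x)|^2\,p_0^\eps<\infty.
\end{equation}
The second of these says that the data are well prepared. Its removal by a time dependent rescaling is suggested in \cite{Bl23}, but not carried out.

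The proof gives more than Theorem \ref{th:main}. For $t\ge2\eps|\log\eps|$, Proposition \ref{prop:profile} bounds $\|p^\eps-\bar p^\eps\cM_{\eps,N}\|$ by $C\eps|\log\eps|$, uniformly in time. Proposition \ref{prop:marginal} gives the same rate for $\|\bar p^\eps-\bar p\|$ on bounded time intervals. No result of \cite{Bl23} is used.

\begin{remark}
There is a further reason to avoid \eqref{hyp:old}: read literally, and together with \eqref{hyp:mom}, its two conditions are incompatible as $\eps\to0$. Indeed, let $g=c\,e^{-|x|-|v|^2}G_\eps(m-M(0,x))$, where $c$, which is independent of $\eps$, makes $g$ a probability density. Jensen's inequality would give
\[
0\le\int p_0^\eps\log(p_0^\eps/g)\le C'+\log\eps
\]
with $C'$ independent of $\eps$. The natural correction is to let the initial entropy grow like $|\log\eps|$. Theorem \ref{th:main} covers this case, as well as data that do not depend on $\eps$ at all.
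\end{remark}

\section{A priori estimates}

From now on $0<\eps\le1/2$, and \eqref{hyp:M}--\eqref{hyp:mom} are in force. The definition of $Q^\eps$ and assumption \eqref{hyp:L} give
\begin{equation}\label{eq:Q}
\|Q^\eps[f]\|\le2\lambda\|f\|,\qquad\int_VQ^\eps[f]\dd v=0,\qquad Q^\eps[f]+\lambda f\ge0\ \text{ if }f\ge0.
\end{equation}
The same holds for $Q$, because $\bar\Lambda$ inherits the bound \eqref{hyp:L}. We shall also use the elementary inequality
\begin{equation}\label{eq:shift}
\int_\R|G_\sigma(m-a)-G_\sigma(m-b)|\dd m\le|a-b|\int_\R|G_\sigma'(m)|\dd m\le\frac{|a-b|}{\sigma}.
\end{equation}

We begin with the delayed signal.

\begin{lemma}\label{lem:N}
We have $|N|\le A$ and $|D_tM-D_tN|\le A(\eps+e^{-t/\eps})(1+|v|^2)$.
\end{lemma}

\begin{proof}
Fix $(x,v)$ and set $\mu(t)=M(t,x+tv)$ and $n(t)=N(t,x+tv,v)$. Then $\eps n'+n=\mu$ and $n(0)=\mu(0)$. Hence $n(t)$ is an average of values of $\mu$, and $|n|\le A$. The function $w=\mu'-n'$ solves $w'+w/\eps=\mu''$ with $w(0)=\mu'(0)$, so that
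\[
w(t)=e^{-t/\eps}\mu'(0)+\int_0^te^{-(t-s)/\eps}\mu''(s)\dd s.
\]
By \eqref{hyp:M}, both $|\mu'|$ and $|\mu''|$ are at most $A(1+|v|^2)$.
\end{proof}

Next we solve \eqref{eq:p} without its right-hand side. Along the line $t\mapsto x+tv$, and in the variable $z=m-n(t)$, it becomes the Ornstein--Uhlenbeck equation $\partial_tg=\eps^{-1}\partial_z(zg)+\eps\,\partial_z^2g$. The fundamental solution of this equation is Gaussian \cite{UO30}. The flow from time $s$ to time $t>s$ is thus
\begin{equation}\label{def:S}
(S_{t,s}f)(x+tv,v,m)=\int_\R G_\sigma\big(m-n(t)-\theta\,(m'-n(s))\big)\,f(x+sv,v,m')\dd m',
\end{equation}
where $\theta=e^{-(t-s)/\eps}$ and $\sigma=\eps\sqrt{1-\theta^2}$. In particular, $S_{t,s}$ preserves sign and mass, satisfies $\|S_{t,s}f\|\le\|f\|$, and acts by free transport on the marginal $\int_\R f\dd m$. Duhamel's formula for \eqref{eq:p} reads
\begin{equation}\label{eq:duhamel}
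p^\eps(t)=S_{t,s}\,p^\eps(s)+\int_s^tS_{t,\tau}\,Q^\eps[p^\eps](\tau)\dd\tau,\qquad0\le s<t.
\end{equation}
The formula for \eqref{eq:lim} is the same, with $Q$ and free transport in place of $Q^\eps$ and $S$. By \eqref{eq:Q}, the solutions exist, are unique, and remain probability densities. (For the sign, apply Picard iteration to $e^{\lambda t}p^\eps$, whose equation contains $Q^\eps+\lambda$ instead of $Q^\eps$.)

We need only two moments. The second is controlled as in the tail estimate of \cite{PTV16}, but without rescaling $m$.

\begin{lemma}\label{lem:mom}
Set $K=(A^2+B+1)^{1/2}$. For all $t\ge0$,
\[
\int|v|^2p^\eps(t)\le B+\lambda t,\qquad\int m^2p^\eps(t)\le K^2.
\]
\end{lemma}

\begin{proof}
Test \eqref{eq:p} against $|v|^2$. Only tumbling contributes. Its loss term is nonpositive, and its gain term is at most $\lambda$ by \eqref{hyp:L}. This gives the first bound.

Now test against $m^2$. Tumbling does not contribute, by \eqref{eq:Q}. Since $2m(M-m)\le A^2-m^2$, the function $Z=\int m^2p^\eps$ satisfies
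\[
Z'=\frac2\eps\int m(M-m)\,p^\eps+2\eps\le\frac1\eps\big(A^2+2\eps^2-Z\big).
\]
Therefore $Z\le\max(B,A^2+2\eps^2)\le K^2$.

To justify these unbounded test functions, use first $\min(|v|^2,1/\delta)$ and $\varphi=m^2/(1+\delta m^2)$, and let $\delta\to0$. For the first one, monotone convergence applies. For the second, $(M-m)\varphi'\le A^2$ and $|\varphi''|\le2$ show that $Z$ is locally bounded. The identity for $Z'$, integrated in time, then follows by dominated convergence.
\end{proof}

\section{Convergence of the distribution}

We set
\[
h=2\eps|\log\eps|,\qquad r=p^\eps-\bar p^\eps\cM_{\eps,N},
\]
and note that $\|r(t)\|\le2$ for all $t\geq0$. The first step shows that $r$ is small as soon as $t\ge h$.

\begin{proposition}\label{prop:profile}
For all $t\ge h$, we have $\|r(t)\|\le C_1h$, where $C_1=2K+4\lambda$.
\end{proposition}

\begin{proof}
Let $s=t-h$, so that $\theta=\eps^2$ and $\sigma=\eps\sqrt{1-\eps^4}$ in \eqref{def:S}. Define
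\[
\Pi_tf=\Big(\int_\R f\dd m\Big)\,\cM_{\eps,N}(t).
\]
Then $\|\Pi_tf\|\le\|f\|$ and $r(t)=(I-\Pi_t)p^\eps(t)$. Variances add under convolution of Gaussians, and $\sigma^2+\theta^2\eps^2=\eps^2$. Hence the kernel in \eqref{def:S} maps $G_\eps(\cdot-n(s))$ to $G_\eps(\cdot-n(t))$. It also preserves integrals in $m$, so $S_{t,s}\Pi_s=\Pi_tS_{t,s}$. Applying $I-\Pi_t$ to \eqref{eq:duhamel} gives
\[
r(t)=S_{t,s}\,r(s)+(I-\Pi_t)\int_s^tS_{t,\tau}\,Q^\eps[p^\eps](\tau)\dd\tau.
\]
By \eqref{eq:Q}, the last term has norm at most $4\lambda h$.

For the first term, we use that $\int_\R r(s)\dd m=0$ for almost every $(x,v)$. We may therefore subtract from the kernel in \eqref{def:S} its value at $m'=0$. The two Gaussians differ by a translation of $\theta m'$, and \eqref{eq:shift} yields
\[
\|S_{t,s}\,r(s)\|\le\frac\theta\sigma\int|m|\,|r(s)|
\le\frac\theta\sigma\Big(\int|m|\,p^\eps(s)+\int|m|\,\bar p^\eps\cM_{\eps,N}(s)\Big)
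\le2K\,\frac\theta\sigma.
\]
The last inequality follows from Cauchy--Schwarz, Lemma \ref{lem:mom}, and the bound $\int_\R m^2\cM_{\eps,N}\dd m=N^2+\eps^2\le K^2$. Finally, $\theta/\sigma=\eps/\sqrt{1-\eps^4}\le h$ for $\eps\le1/2$.
\end{proof}

In the second step, we show that $\bar p^\eps$ solves the limit equation up to a small source.

\begin{proposition}\label{prop:marginal}
For all $t\ge0$,
\[
\|\bar p^\eps(t)-\bar p(t)\|\le\|\bar p_0^\eps-\bar p_0\|+C_2\big(\min(t,h)+ht+\eps t^2\big),
\]
where $C_2=2\lambda(2+C_1+2L)$ and $L=A(1+B+\lambda)$.
\end{proposition}

\begin{proof}
Consider the profile $\cG=G_\eps(m-M+\eps D_tM)$, which appears in \cite{PTV16}. The substitution $m=M+\eps(y-a)$ turns \eqref{def:Lbar} into
\[
\bar\Lambda(a,v,v')=\int_\R\Lambda\Big(\frac{m-M}\eps,v,v'\Big)\,G_\eps(m-M+\eps a)\dd m.
\]
Taking $a=D_tM(v')$ in the gain term and $a=D_tM(v)$ in the loss term, we get $Q[\bar p^\eps]=\int_\R Q^\eps[\bar p^\eps\cG]\dd m$. Thus, after integrating \eqref{eq:duhamel} in $m$, we find that $u=\bar p^\eps-\bar p$ solves, in Duhamel form,
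\[
D_tu=Q[u]+R,\qquad R=\int_\R Q^\eps\big[p^\eps-\bar p^\eps\cG\big]\dd m.
\]
In particular, $u$ is absolutely continuous along almost every line $t\mapsto x+tv$. We multiply by $\sgn u$ and integrate. Since $\sgn(u)\,Q[u]\le Q[|u|]$ and $\int Q[|u|]=0$, we obtain
\begin{equation}\label{eq:contraction}
\|u(t)\|\le\|u(0)\|+\int_0^t\|R(s)\|\dd s.
\end{equation}

It remains to bound $R$. By \eqref{eq:N}, the center of $\cM_{\eps,N}$ is $M-\eps D_tN$, whereas that of $\cG$ is $M-\eps D_tM$. Using \eqref{eq:Q} and \eqref{eq:shift}, and then Lemmas \ref{lem:N} and \ref{lem:mom}, we get
\[
\|R(s)\|\le2\lambda\Big(\|r(s)\|+\int|D_tM-D_tN|\,\bar p^\eps(s)\Big)
\le2\lambda\Big(\|r(s)\|+L\big(\eps+e^{-s/\eps}\big)(1+s)\Big).
\]
Proposition \ref{prop:profile} and the bound $\|r\|\le2$ give
\[
\int_0^t\|r(s)\|\dd s\le2\min(t,h)+C_1ht,
\]
while
\[
\int_0^t\big(\eps+e^{-s/\eps}\big)(1+s)\dd s\le(1+t)\big(\eps t+\min(t,\eps)\big)\le\min(t,\eps)+2\eps t+\eps t^2.
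\]
Since $\eps\le h$, the result follows from \eqref{eq:contraction}.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

We take $C=\max(A,\kappa,3+C_1,2C_2)$. Estimate \eqref{main:3} is contained in Lemma \ref{lem:N}. For the other two, note that $h^2\le3\eps$, because $\eps|\log\eps|^2\le4e^{-2}$ on $(0,1)$.

We use $\|r\|\le2$ before time $h$ and Proposition \ref{prop:profile} afterwards. This gives
\[
\int_0^t\|r(s)\|^2\dd s\le4h+C_1^2h^2t\le8\eps|\log\eps|+3C_1^2\,\eps t.
\]
Taking square roots and using $\sqrt{3t}\le1+t$, we obtain \eqref{main:1}.

If $\eps t\ge1$, then \eqref{main:2} holds because its left-hand side is at most $2$. If $\eps t\le1$, we have
\[
\min(t,h)\le\sqrt{th}=\sqrt{2\eps t}\,|\log\eps|^{1/2},\qquad
ht\le\sqrt{3\eps}\,t\le\sqrt{\eps t}\,(1+t),\qquad
\eps t^2\le\sqrt{\eps t}\;t.
\]
Inserting these bounds and \eqref{hyp:init} in Proposition \ref{prop:marginal} gives \eqref{main:2}. \qed

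\section{Conclusion and perspectives}

The quantitative limit rests on three facts: tumbling is bounded in $L^1$, the internal variable forgets its past during a run, and the limit equation is an $L^1$ contraction.

For general data, the initial layer in Proposition \ref{prop:profile} has the right order of magnitude. Take $M=0$ and a fixed datum supported in $\{m\ge1\}$. Then $N=0$, and integrating \eqref{eq:duhamel} in $(x,v)$ removes the tumbling term. For $0<t\le h/4$, the law of $m$ under $p^\eps(t)$ is therefore a mixture of Gaussians with means at least $\sqrt\eps$ and variance at most $\eps^2$. By Chebyshev's inequality, it gives mass at most $\eps$ to $\{m<0\}$, whereas $\bar p^\eps\cM_{\eps,N}$ gives this set mass $1/2$. Hence $\|r(t)\|\ge1-2\eps$ on $(0,h/4]$. In particular, the order $\sqrt{\eps|\log\eps|}$ in \eqref{main:1} cannot be improved under our assumptions.

Two questions are left untouched. For nonlinear adaptation laws, such as those of \cite{PTV16}, the explicit kernel \eqref{def:S} would have to be replaced by a mixing estimate for the internal dynamics along a run. For the model without internal noise, inequality \eqref{eq:shift} has no counterpart, and our argument does not apply.

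\end{document}
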